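\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{url}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\def\U{\mathcal U}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\DCF{\operatorname{DCF}}
\def\alg{\operatorname{alg}}
\def\tp{\operatorname{tp}}
\def\td{\operatorname{trdeg}}
\def\dlog{\operatorname{dlog}}
\def\sym{\operatorname{Sym}}
\def\T{\mathsf T}

\title[Factoring differential equations]{Factoring algebraic differential equations\\ and Hilbert's tenth problem}
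\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C45, 12H05, 03D35, 11U05}


\begin{document}

\begin{abstract}
Motivated by the problem of testing algebraic differential equations for minimality, we study the ways in which the generic solution of an equation can give rise, by algebraic operations, to solutions of equations of lower order.
These {\em factors} are shown to be as complicated as arbitrary Diophantine problems: for every projective variety $V$ over $\mathbb Q$ there is an explicit system of ordinary differential equations, with no first integrals, whose factors of order three are in bijection with $V(\mathbb Q)$.
Given the recent negative solution of Hilbert's tenth problem over $\mathbb Q$, it follows that the existence of a factor of order three is undecidable, and that the orders of the forking extensions of a finite rank type in $\DCF_0$ cannot be computed.
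Using only Hilbert's tenth problem over $\mathbb Z$, it is shown to be undecidable whether a generic solution of one fixed system of order six can be expressed rationally in terms of a generic solution of a given system.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\bigskip
\section{Introduction}

\noindent
To understand the algebraic relations satisfied by the solutions of a differential equation one needs to know how its generic type can fork.
For linear equations there are good algorithms: Beke~\cite{beke} showed how to find the factors of any given order of a linear differential operator, and Hrushovski~\cite{hr-galois} showed how to compute its Galois group.
For nonlinear equations, a number of recent results have brought the corresponding questions closer to computation.
\begin{itemize}
\item
{\em Few parameters are needed.}
Freitag and Moosa~\cite{fm} proved that a nonminimal type $p$ of finite rank in $\DCF_0$ has a nonalgebraic forking extension over $U(p)+1$ of its own realisations.
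With Jaoui they later lowered this number to two~\cite{fjm-two}.
\item
{\em Few solutions need to be compared.}
For an equation of order greater than one, independence of any three distinct nonalgebraic solutions implies independence of any number of them~\cite{fjm-three}.
\item
{\em First integrals in the plane can be found.}
Huang, Liu and Zhang~\cite{hlz} give an algorithm that decides whether a plane vector field over $\QQ^{\alg}$ has a rational first integral.
\end{itemize}
The application envisaged in~\cite{fm} is that, once the parameters have been fixed, one can try to exclude the subvarieties of each smaller order by algebraic or computational means.
We show here that no algorithm can do this one order at a time, even when the parameters consist of a single solution.

Let $k:=\QQ(t)^{\alg}$.
By a {\em system} over $k$ we mean an irreducible affine variety $X$ over $k$ together with an extension of $\frac{d}{dt}$ to $k(X)$.
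It is presented by the equations of $X$ and by rational functions giving the derivatives of the co-ordinates.
Its {\em order} is $\dim X$.
If $a$ is a generic solution then the differential field $k\langle a\rangle$ is isomorphic to $k(X)$, and we say that the system has {\em no first integrals} if the constant field of $k\langle a\rangle$ is $\QQ^{\alg}$.
The {\em order} of a type $\tp(a/M)$ over a differential field $M$ is $\td(M\langle a\rangle/M)$.

\begin{definition*}[Factor]
Let $a$ be a generic solution of a system over $k$.
A {\em factor} of the system is an algebraically closed differential field $M$ with $k\subseteq M\subseteq k\langle a\rangle^{\alg}$.
The {\em order} of the factor is $\td(M/k)$.
\end{definition*}

So a factor of order $m$ is an algebraic change of variables after which $m$ of the variables satisfy a system of their own.
Factors are the main source of nonminimality.
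A factor other than $k$ and $k\langle a\rangle^{\alg}$ gives a nonalgebraic forking extension over one realisation~\cite[Lemma~3.2]{fm}, while a nonminimal type with no such factor is almost internal to the constants, by~\cite[Proposition~2.3]{mp} and the Zilber trichotomy.
The same definitions apply to {\em autonomous} systems, with $\QQ^{\alg}$ in place of~$k$.

\begin{customthm}{A}
\label{A}
No algorithm decides whether a given system over $k$ with no first integrals has a factor of order~$3$.
The same is true with $3$ replaced by any fixed odd $m\geq 3$, and, for autonomous systems, by any fixed even $m\geq 4$.
\end{customthm}

This is proved in Theorems~\ref{odd} and~\ref{even}.
It uses the negative solution to Hilbert's tenth problem over $\QQ$ given in the recent preprint~\cite{h10q}.
Our contribution is the following universality theorem, which does not depend on that work.

\begin{customthm}{B}
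\label{B}
From the equations of a projective variety $V$ over $\QQ$ one can compute a system over $k$, of order $N$ say, such that:
\begin{itemize}
\item[(a)] it has no first integrals,
\item[(b)] its factors of order $3$ are in bijection with $V(\QQ)$, and
\item[(c)] if its generic type has an extension of order $N-m$, over any differential field, then it has a factor of order $m$.
\end{itemize}
\end{customthm}

In fact we determine all the factors of these systems, see Theorem~\ref{classification}.
Here is the consequence for forking and for transcendence of solutions.

\begin{corollary*}
Given a system of order $N$ over $k$ with no first integrals, each of the following questions is undecidable.
\begin{itemize}
\item[(i)] Are there generic solutions $a,a'$ with $\td(k\langle a,a'\rangle/k)=2N-3$?
\item[(ii)] Does the generic type have an extension of order $N-3$?
\end{itemize}
\end{corollary*}

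\begin{proof}
Consider the system that Theorem~\ref{B} attaches to $V$, and a generic solution~$a$.
Suppose $V(\QQ)\neq\emptyset$, let $M$ be a factor of order $3$, and let $a'$ realise the nonforking extension of $\tp(a/M)$ to $M\langle a\rangle$.
Then $k\langle a,a'\rangle$ has transcendence degree $3+2(N-3)$ over $k$, so~(i) holds.
If~(i) holds then $\tp(a/k\langle a'\rangle)$ witnesses~(ii).
If~(ii) holds then $V(\QQ)\neq\emptyset$, by parts~(c) and~(b) of Theorem~\ref{B}.
So both questions are equivalent to whether $V$ has a rational point, which is undecidable by Fact~\ref{projective} below.
\end{proof}

One may also ask for rational, rather than algebraic, changes of variables.
This makes it possible to detect integers, so that the classical theorem of Davis, Putnam, Robinson and Matiyasevich suffices, and the order can be kept bounded.

\begin{customthm}{C}
\label{C}
There is a system $\Xi$ of order $6$ over $k$, and an integer $N_0$, for which the following problem is undecidable: given a system over $k$ of order at most $N_0$ with no first integrals, and with generic solution $a$, determine whether $k\langle a\rangle$ contains a generic solution of $\Xi$.
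\end{customthm}

\begin{remark*}
Hilbert's tenth problem has long been used to show that the existence of {\em special} solutions of differential equations is undecidable; see for example Denef and Lipshitz~\cite{dl}.
The usual device is that $t\frac{dy}{dt}=cy$, with $c$ an unknown constant, has a nonzero solution in $\mathbb C(t)$ only when $c\in\ZZ$.
The unknown integers are then values of first integrals, and a generic solution does not see them.
The questions above concern only generic solutions, of systems that have no first integrals, so the Diophantine unknowns have to be placed elsewhere.
\end{remark*}

We place them in the endomorphisms of a power of a Manin kernel.
Let $P_1,\dots,P_n$ be independent generic points of the Manin kernel of a nonisotrivial elliptic curve.
Each nonzero linear form $\ell$ with integer coefficients gives a factor of order $2$, generated by $\sum\ell_iP_i$.
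To each quadratic form $q$ in $n$ variables we attach a theta function $w_q$ whose logarithmic derivative is a rational function of the $P_i$ and their derivatives.
The main point is that $w_q$ can be modified so as to satisfy a first order equation over the factor given by $\ell$ exactly when $q$ is a multiple of $\ell^2$.
If we adjoin $w_q$ for $q$ in a linear space $\Lambda$ of forms, the factors of order $3$ therefore correspond to the squares in $\Lambda$.
The condition $\ell^2\in\Lambda$ is an arbitrary system of homogeneous quadratic equations in~$\ell$.

Several of the ingredients have precedents.
Manin kernels were used by Hrushovski and Scanlon~\cite{hs} to show that Lascar and Morley rank differ in $\DCF_0$.
Our theta functions are the Klein forms of~\cite{kl} with arbitrary constant characteristics, and their differential equations go back to Weierstrass and to Frobenius and Stickelberger~\cite{fs}.
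The appearance of extra subvarieties where a multiplicative torsor over an abelian scheme becomes trivial is familiar from Bertrand's work on Poincar\'e biextensions~\cite{bertrand}.
The encoding of Diophantine equations by quotients of a central extension is in the spirit of Remeslennikov's theorem that the epimorphism problem for nilpotent groups is undecidable~\cite{remeslennikov}.

We do not settle whether minimality itself is decidable.
The systems we construct have obvious factors of order $2$.
What our results show is that a general test for minimality, if there is one, cannot be assembled from general tests for the individual orders.
The cases $m=1$ and $m=2$ of Theorem~\ref{A} are also left open.

The paper is organised as follows.
Section~\ref{section-manin} recalls what we need about Manin kernels and derives explicit equations.
In Section~\ref{section-forms} we determine when the function attached to a quadratic form is a logarithmic derivative.
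The systems are defined, and their factors classified, in Section~\ref{section-factors}, and Section~\ref{section-examples} gives examples.
Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{section-undecidable}, and Theorem~\ref{C} in Section~\ref{section-rational}.

\bigskip
\section{Some preliminaries on Manin kernels}
\label{section-manin}

\noindent
We work in a sufficiently saturated $(\U,\delta)\models\DCF_0$, and all differential subfields are small.
For $h\neq 0$ we write $\dlog h:=\delta h/h$.
If $K$ is an algebraically closed differential field then $\dlog K^\times$ is a $\QQ$-vector subspace of $K$.

The formulas are simplest if we rescale the derivation.
Fix $g_2,g_3\in\U$, with $g_2$ transcendental over $\QQ$, such that
\begin{equation}
\label{base}
g_2^3-27g_3^2=1,\qquad \delta g_2=12g_3,\qquad \delta g_3=\tfrac23g_2^2.
\end{equation}
Set $t:=g_2$ and $k:=\QQ(t)^{\alg}$, so that $\delta=12g_3\frac{d}{dt}$ on $k$.
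Dividing $\delta$ by $12g_3$ changes neither the constants nor the differential subfields of $\U$ that contain $k$.
Hence it suffices to prove the results about systems over $k$ with $\delta$ in place of $\frac{d}{dt}$.

Let $E$ be the elliptic curve $y^2=4x^3-g_2x-g_3$, with origin $O$.
Its $j$-invariant $1728g_2^3$ is not constant, and in particular $\operatorname{End}(E)=\ZZ$.
The {\em Manin kernel} $E^\sharp$ is the Kolchin closure of the torsion of $E(\U)$.
It is also the kernel of Manin's homomorphism, the differential rational map obtained by applying the Picard-Fuchs operator to the elliptic logarithm.

\begin{fact}
\label{manin}
\begin{itemize}
\item[(a)]
$E^\sharp(k)$ is the torsion subgroup of $E$.
\item[(b)]
Suppose $M\supseteq k$ is an algebraically closed differential field and $P_1,\dots,P_n\in E^\sharp$.
Then $\td(M\langle P_1,\dots,P_n\rangle/M)$ is twice the rank of the subgroup generated by $P_1,\dots,P_n$ in $E^\sharp/E^\sharp(M)$.
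\item[(c)]
The Manin kernels of two nonisogenous elliptic curves with nonconstant $j$-invariants are orthogonal.
\end{itemize}
\end{fact}

Part~(a) is Manin's theorem of the kernel~\cite{manin}.
Parts~(b) and~(c) come from the work of Buium, Hrushovski and Sokolovi\'c; see~\cite{hr-ml, marker}.
Part~(b) is a restatement of the fact that $E^\sharp$ is a locally modular strongly minimal group of order $2$ whose quasi-endomorphism ring is $\QQ$.

We call a tuple from $E^\sharp$ {\em free} if its entries are linearly independent over $\ZZ$.
By~(a) and~(b), the free $n$-tuples are the generic points of $(E^\sharp)^n$ over $k$.

For nontorsion $P=(x,y)\in E^\sharp$ define
$$z(P):=\frac{\delta x-4x^2+\frac23g_2}{2y}\qquad\text{and}\qquad H(P):=z(P)^2-x.$$
If $P$, $Q$ and $P\pm Q$ are nontorsion points of $E^\sharp$, define also
$$H(P,Q):=H(P+Q)-H(P)-H(Q)\qquad\text{and}\qquad \mu(P,Q):=\frac{y(P)-y(Q)}{2(x(P)-x(Q))}.$$

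\begin{lemma}
\label{formulas}
Suppose $P\in E^\sharp$ is nontorsion.
Then $x=x(P)$, $y=y(P)$ and $z=z(P)$ satisfy
\begin{equation}
\label{picard}
\begin{aligned}
y^2&=4x^3-g_2x-g_3, &\qquad \delta x&=2yz+4x^2-\tfrac23g_2,\\
\delta z&=-2xz-y, & \delta y&=(12x^2-g_2)z+6xy,
\end{aligned}
\end{equation}
and we have $H(-P)=H(P)$ and $H(2P)=4H(P)+\dlog y$.
If $Q$ and $P\pm Q$ are also nontorsion points of $E^\sharp$, then
\begin{gather}
\label{bilinear}
H(P,Q)=2z(P)z(Q)+2\mu(P,Q)\big(z(P)+z(Q)\big)+2x(P)+2x(Q),\\
\label{parallelogram}
H(P+Q)+H(P-Q)=2H(P)+2H(Q)+\dlog\big(x(P)-x(Q)\big).
\end{gather}
\end{lemma}

\begin{proof}
By Seidenberg's embedding theorem~\cite{seidenberg} we may regard $\QQ\langle g_2,g_3,P,Q\rangle$ as a field of meromorphic functions on a disc.
Let $\sigma,\zeta,\wp$ be the Weierstrass functions with invariants $g_2,g_3$.
After shrinking the disc, $P=(\wp(u),\wp'(u))$ and $Q=(\wp(v),\wp'(v))$ for holomorphic functions $u$ and $v$.

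Let $\mathcal D:=12g_3\partial_{g_2}+\frac23g_2^2\partial_{g_3}$.
Weierstrass's equation for the sigma function reads $\mathcal D\sigma=\sigma''+\frac1{12}g_2u^2\sigma$.
Dividing by $\sigma$, and differentiating twice with respect to $u$, gives
\begin{align*}
\mathcal D\log\sigma&=\zeta^2-\wp+\tfrac1{12}g_2u^2,\\
\mathcal D\zeta&=-2\zeta\wp-\wp'+\tfrac16g_2u,\\
\mathcal D\wp&=2\zeta\wp'+4\wp^2-\tfrac23g_2.
\end{align*}
Comparing the last two formulas at $u$ and at $u+\omega$, where $\omega$ is a period with quasi-period $\eta$, we get $\delta\omega=-2\eta$ and $\delta\eta=\frac16g_2\omega$.
So the Picard-Fuchs operator is $\delta^2+\frac13g_2$, and it annihilates $u$ because $P\in E^\sharp$.
Setting $e_u:=-\frac12\delta u$, we thus have
$$\delta u=-2e_u,\qquad\delta e_u=\tfrac16g_2u.$$
By the chain rule $\delta x=2y(\zeta(u)-e_u)+4x^2-\frac23g_2$, so that $z=\zeta(u)-e_u$.
The equations for $\delta z$ and $\delta y$ follow in the same way.

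Now let $\kappa(u):=\sigma(u)\exp(-\frac12ue_u)$.
Then
$$\dlog\kappa(u)=\big(\zeta(u)^2-x+\tfrac1{12}g_2u^2-2e_u\zeta(u)\big)-\big(\tfrac1{12}g_2u^2-e_u^2\big)=H(P).$$
As $e_u$ is additive in $u$, the exponential factors cancel in the classical identities for $\sigma$, giving
$$\kappa(-u)=-\kappa(u),\qquad\frac{\kappa(2u)}{\kappa(u)^4}=-\wp'(u),\qquad\frac{\kappa(u+v)\kappa(u-v)}{\kappa(u)^2\kappa(v)^2}=\wp(v)-\wp(u).$$
Taking logarithmic derivatives proves the claims about $H(-P)$ and $H(2P)$, as well as~(\ref{parallelogram}).
Finally, writing $\mu=\mu(P,Q)$, the addition theorems for $\zeta$ and $\wp$ say that
$$z(P+Q)=z(P)+z(Q)+\mu,\qquad x(P+Q)=\mu^2-x(P)-x(Q),$$
from which~(\ref{bilinear}) follows.
\end{proof}

We will also use the following form of the Kolchin-Ostrowski theorem.
We include the short proof because we need it with no assumption on constants.

\begin{lemma}
\label{ko}
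Suppose $K$ is a differential field and $w_1,\dots,w_r$ are nonzero elements with $\dlog w_j\in K$.
If the $w_j$ are algebraically dependent over $K$ then $\sum c_j\dlog w_j\in\dlog K^\times$ for some nonzero $c\in\ZZ^r$.
\end{lemma}

\begin{proof}
Take a nontrivial Laurent polynomial relation with the fewest terms, and divide by one of the terms to get $1+\sum_{c\neq 0}b_cw^c=0$ with $b_c\in K$.
Differentiating gives the shorter relation $\sum_{c\neq0}\big(\delta b_c+b_c\sum_j c_j\dlog w_j\big)w^c=0$, all of whose coefficients must therefore vanish.
Any $c\neq 0$ with $b_c\neq 0$ is as required.
\end{proof}

\bigskip
\section{Quadratic forms and logarithmic derivatives}
\label{section-forms}

\noindent
Let $\sym_n(\QQ)$ be the space of symmetric $n\times n$ matrices over $\QQ$.
Elements $\ell\in\QQ^n$ are row vectors, and $\ell^2$ denotes the symmetric matrix $\ell^\T\ell$.
For a subspace $U\subseteq\QQ^n$, let $\sym^2U$ be the span of $\{\ell^2:\ell\in U\}$.
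If the rows of a $d\times n$ matrix $A$ form a basis of $U$, then
$$\sym^2U=\{A^\T qA:q\in\sym_d(\QQ)\}.$$
Given a free tuple $P=(P_1,\dots,P_n)$ and $q\in\sym_n(\QQ)$, we set
$$H_q(P):=\sum_iq_{ii}H(P_i)+\sum_{i<j}q_{ij}H(P_i,P_j).$$
This is linear in $q$.
We view $P$ as a column, so that $AP$ makes sense for an integer matrix $A$ with $n$ columns.
Up to logarithmic derivatives, $H_q$ transforms as $q$ does:

\begin{lemma}
\label{change}
Suppose $P$ is a free $n$-tuple and $A$ is a $d\times n$ matrix of rank $d$.
\begin{itemize}
\item[(a)]
If $A$ and $q\in\sym_d(\QQ)$ have integer entries, then
$$4H_q(AP)-4H_{A^\T qA}(P)\in\dlog k\langle P\rangle^\times.$$
\item[(b)]
Suppose $A$ has rational entries, $\nu$ is a positive integer such that $\nu A$ has integer entries, and $R\in(E^\sharp)^d$ satisfies $\nu R=(\nu A)P$.
Then, for all $q\in\sym_d(\QQ)$,
$$H_q(R)-H_{A^\T qA}(P)\in\dlog\big(k\langle P\rangle^{\alg}\big)^\times.$$
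\end{itemize}
\end{lemma}

\begin{proof}
Part~(a).
Define $f:\ZZ^n\to k\langle P\rangle/\dlog k\langle P\rangle^\times$ by $f(0)=0$ and $f(\ell)=H(\ell P)$ for $\ell\neq0$.
By Lemma~\ref{formulas},
$$f(\alpha+\beta)+f(\alpha-\beta)=2f(\alpha)+2f(\beta)$$
for all $\alpha,\beta\in\ZZ^n$, including when one of $\alpha$, $\beta$, $\alpha\pm\beta$ is zero.
Applying this to the pairs $(\alpha+\beta,\gamma)$, $(\alpha+\gamma,\beta)$, $(\alpha,\beta-\gamma)$ and $(\beta,\gamma)$ yields
$$2f(\alpha+\beta+\gamma)=2\big(f(\alpha+\beta)+f(\alpha+\gamma)+f(\beta+\gamma)-f(\alpha)-f(\beta)-f(\gamma)\big).$$
That is, $b(\alpha,\beta):=2\big(f(\alpha+\beta)-f(\alpha)-f(\beta)\big)$ is bi-additive.
As $b(\ell,\ell)=4f(\ell)$, expanding $\ell$ in the standard basis shows that $4f(\ell)$ is the class of $4H_{\ell^2}(P)$.

Let $\alpha_1,\dots,\alpha_d$ be the rows of $A$.
The class of $H_q(AP)$ is
$$\sum_iq_{ii}f(\alpha_i)+\sum_{i<j}q_{ij}\big(f(\alpha_i+\alpha_j)-f(\alpha_i)-f(\alpha_j)\big),$$
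and $A^\T qA$ is given by the same expression with $\ell^2$ in place of each $f(\ell)$.
Part~(a) follows.

Part~(b).
The tuple $R$ is free and algebraic over $k\langle P\rangle$.
We are now working modulo a $\QQ$-vector space, so we may assume that $q$ has integer entries.
Applying part~(a) once to $R$ and once to $P$ gives
$$\nu^2H_q(R)\equiv H_q(\nu R)=H_q\big((\nu A)P\big)\equiv\nu^2H_{A^\T qA}(P),$$
as desired.
\end{proof}

Next we show that there are no further relations.
The key case is that of a single new point.

\begin{lemma}
\label{onepoint}
Suppose $M\supseteq k$ is an algebraically closed differential field, $(Q_1,\dots,Q_s)$ is a free tuple from $E^\sharp(M)$, and $S\in E^\sharp\setminus E(M)$.
Suppose $h\in M\langle S\rangle^{\alg}$ is nonzero and
\begin{equation}
\label{logder}
\dlog h=c_0H(S)+\sum_{i=1}^sc_iH(S,Q_i)+b,
\end{equation}
where $c_0,\dots,c_s\in\QQ$ and $b\in M$.
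Then $c_0=\dots=c_s=0$ and $h\in M$.
\end{lemma}

\begin{proof}
Assume first that $h\in M\langle S\rangle$ and that the $c_i$ are integers.
Write $S=(x,y)$ and $z=z(S)$.
By~(\ref{picard}) we have $M\langle S\rangle=M(x,y,z)$, and by Fact~\ref{manin}(b) this has transcendence degree $2$ over $M$.
So $M(x,y)$ is the function field $M(E)$, and $z$ is transcendental over it.
By~(\ref{picard}) again, $\delta$ preserves the polynomial ring $M(E)[z]$, and for $g\in M(E)$ we have
\begin{equation}
\label{leading}
\delta g\in 2(Dg)z+M(E),
\end{equation}
where $D:=y\frac{d}{dx}$ is the invariant $M$-linear derivation of $M(E)$.
By~(\ref{bilinear}), the right-hand side of~(\ref{logder}) lies in $M(E)[z]$.

We claim that $h\in M(E)$.
If not, some irreducible $\pi\in M(E)[z]$ occurs in $h$ with nonzero exponent.
Since $\dlog h$ has no pole at $\pi$, we must have that $\pi$ divides $\delta\pi$.
So $M(E)[z]/(\pi)$ is a differential field extension of $M$ of transcendence degree~$1$, which we can embed in $\U$ over $M$.
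The image $S'$ of $S$ is a differential specialisation of $S$ over $M$, and hence lies in the Kolchin closed set $E^\sharp$.
But $\td(M\langle S'\rangle/M)=1$, contradicting Fact~\ref{manin}(b).

By~(\ref{leading}), then, $\dlog h$ has degree at most $1$ in $z$.
The coefficient of $z^2$ on the right-hand side of~(\ref{logder}) is $c_0$, so $c_0=0$.
Comparing the coefficients of $z$, using~(\ref{bilinear}), we obtain the following equality of differentials on $E$ over $M$:
$$\frac{dh}{h}=\sum_{i=1}^sc_i\left(z(Q_i)+\frac{y-y(Q_i)}{2(x-x(Q_i))}\right)\frac{dx}{y}.$$
The differential multiplying $c_i$ has residue $1$ at $-Q_i$, residue $-1$ at $O$, and no other poles.
Hence the divisor of $h$ is $\sum c_i\big((-Q_i)-(O)\big)$.
By Abel's theorem $\sum c_iQ_i=O$, and freeness forces all the $c_i$ to vanish.
So $dh=0$, and $h\in M$.

Note that the case just proved shows that every constant of $M\langle S\rangle$, and hence of $M\langle S\rangle^{\alg}$, lies in $M$.

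In the general case, let $h$ have degree $e$ over $M\langle S\rangle$, with norm $h_0$, and let $\nu$ be a common denominator of the $c_i$.
As $\dlog h\in M\langle S\rangle$, all conjugates of $h$ have the same logarithmic derivative, and so $\dlog h_0=e\dlog h$.
The first case applies to $h_0^\nu$, and shows that the $c_i$ vanish and $h_0\in M$.
As $h^e/h_0$ is a constant, $h\in M$ too.
\end{proof}

\begin{proposition}
\label{rigid}
Suppose $M\supseteq k$ is an algebraically closed differential field, $R$ is a free $d$-tuple from $E^\sharp(M)$, and $S=(S_1,\dots,S_e)$ is a tuple from $E^\sharp$ that is linearly independent modulo $E^\sharp(M)$.
Suppose that $q\in\sym_{d+e}(\QQ)$, and that a nonzero $h\in M\langle S\rangle^{\alg}$ satisfies
$$\dlog h\in H_q(R,S)+M.$$
Then the last $e$ rows and columns of $q$ are zero, and $h\in M$.
\end{proposition}

\begin{proof}
We use induction on $e$, there being nothing to prove when $e=0$.
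Let $M':=M\langle S_1,\dots,S_{e-1}\rangle^{\alg}$.
By Fact~\ref{manin}(b), $S_e\notin E(M')$.
Apply Lemma~\ref{onepoint} over $M'$ to the point $S_e$ and the free tuple $(R,S_1,\dots,S_{e-1})$.
It says that the last row and column of $q$ vanish and that $h\in M'$.
The induction hypothesis now applies.
\end{proof}

\begin{corollary}
\label{generic}
Suppose $P$ is a free $n$-tuple, $q_1,\dots,q_r\in\sym_n(\QQ)$ are linearly independent, and $w_1,\dots,w_r$ are nonzero elements with $\dlog w_j=H_{q_j}(P)$.
Then $\td(k\langle P,w_1,\dots,w_r\rangle/k)=2n+r$.
\end{corollary}

\begin{proof}
By Fact~\ref{manin}, $P$ contributes $2n$.
If the $w_j$ were algebraically dependent over $k\langle P\rangle$, Lemma~\ref{ko} would give a nonzero $q$ with $H_q(P)\in\dlog k\langle P\rangle^\times$.
This contradicts Proposition~\ref{rigid} with $M=k$ and $d=0$.
\end{proof}

\bigskip
\section{Factors and forking extensions}
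\label{section-factors}

\noindent
Fix a subspace $\Lambda\subseteq\sym_n(\QQ)$, and a $\ZZ$-basis $q_1,\dots,q_r$ for the lattice of integer matrices in $\Lambda$.
Let $\Sigma_\Lambda$ be the system consisting of $n$ copies of~(\ref{picard}), in unknowns $P_i=(x_i,y_i)$ and $z_i$, together with
$$\delta w_j=H_{q_j}(P)\,w_j\qquad(j=1,\dots,r).$$
Here $H_{q_j}(P)$ is written out as a rational function of the $x_i,y_i,z_i$ using~(\ref{bilinear}).
The underlying variety is irreducible of dimension
$$N:=2n+r.$$
By Corollary~\ref{generic}, a free tuple $P$ together with any nonzero solutions $w_1,\dots,w_r$ gives a generic solution.
We fix such a solution $a$, and set $L:=k\langle a\rangle$.

For $q=\sum c_jq_j\in\Lambda$, with $c_j\in\QQ$, we write $w^q:=\prod w_j^{c_j}\in L^{\alg}$.
This is well defined up to a root of unity, and $\dlog w^q=H_q(P)$.

To an algebraically closed differential field $M\supseteq k$, not necessarily a factor, we attach the subspace $U_M\subseteq\QQ^n$ spanned by $\{\ell\in\ZZ^n:\ell P\in E(M)\}$.
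As $M$ is algebraically closed, $\ell P\in E(M)$ for every $\ell\in U_M\cap\ZZ^n$.

\begin{proposition}
\label{forking}
Suppose $M\supseteq k$ is an algebraically closed differential field.
Let $U:=U_M$, $d:=\dim U$, and $K:=M\langle P\rangle^{\alg}$.
\begin{itemize}
\item[(a)] $\td(K/M)=2(n-d)$.
\item[(b)] If $h\in K^\times$ and $\dlog h\in M$, then $h\in M$.
\item[(c)] If $q\in\sym_n(\QQ)$ and $H_q(P)\in\dlog K^\times$, then $q\in\sym^2U$.
\item[(d)] The order of $\tp(a/M)$ is $N-2d-j$ for some $0\leq j\leq\dim(\Lambda\cap\sym^2U)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a nonsingular $n\times n$ integer matrix $A$ whose first $d$ rows span $U$, and write $AP=(R,S)$ with $R$ of length $d$.
Then $R$ is a free tuple from $E^\sharp(M)$, the tuple $S$ is linearly independent modulo $E^\sharp(M)$, and $K=M\langle S\rangle^{\alg}$.
So~(a) follows from Fact~\ref{manin}(b), and~(b) is the case $q=0$ of Proposition~\ref{rigid}.

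For~(c), write $q=A^\T q'A$.
By Lemma~\ref{change}(b), $H_{q'}(R,S)\in\dlog K^\times$.
By Proposition~\ref{rigid}, $q'$ is supported in its top left $d\times d$ block.
This says that $q\in\sym^2U$.

For~(d), let $q$ range over a basis for a complement of $\Lambda\cap\sym^2U$ in $\Lambda$.
By~(c) and Lemma~\ref{ko}, the corresponding elements $w^q$ are algebraically independent over $K$.
Hence
$$r-\dim(\Lambda\cap\sym^2U)\leq\td\big(K(w_1,\dots,w_r)/K\big)\leq r,$$
and together with~(a) this gives~(d).
\end{proof}

\begin{corollary}
\label{noconstants}
The constant field of $L^{\alg}$ is $\QQ^{\alg}$.
\end{corollary}

\begin{proof}
If $c\in L^{\alg}$ were a transcendental constant then $c\notin k$, and $\tp(a/k(c)^{\alg})$ would have order $N-1$.
But $2d+j=1$ is impossible in Proposition~\ref{forking}(d), because $d=0$ forces $j=0$.
\end{proof}

We now construct factors.
Call a pair of subspaces $(U,W)$ {\em admissible} if $U\subseteq\QQ^n$ and $W\subseteq\Lambda\cap\sym^2U$.
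Given such a pair, choose an integer matrix $A$ whose rows form a basis of $U$, and let $R:=AP$.
Each $q\in W$ is of the form $A^\T q'A$ for a unique symmetric $q'$.
By Lemma~\ref{change}(b) there is a nonzero $h_q\in k\langle P\rangle^{\alg}$ such that $v_q:=h_qw^q$ satisfies
\begin{equation}
\label{descended}
\dlog v_q=H_{q'}(R)\in k\langle R\rangle.
\end{equation}
Define
$$M(U,W):=k\langle R,\ v_q:q\in W\rangle^{\alg}.$$

\begin{theorem}
\label{classification}
The field $M(U,W)$ depends only on $(U,W)$, and is a factor of order $2\dim U+\dim W$.
The map $(U,W)\mapsto M(U,W)$ is a bijection from the admissible pairs to the factors of $\Sigma_\Lambda$.
\end{theorem}

\begin{proof}
It is clear that $M(U,W)$ is a factor.
As $q$ ranges over a basis of $W$, the $v_q$ are algebraically independent over $k\langle P\rangle$, because the $w^q$ are.
By~(\ref{descended}) and Corollary~\ref{noconstants}, any other $v_q$ is a product of rational powers of these and an algebraic number.
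As $R$ is free, the order of $M(U,W)$ is $2\dim U+\dim W$.

Now let $M$ be an arbitrary factor, let $K:=M\langle P\rangle^{\alg}\subseteq L^{\alg}$, and consider the subspace
$$W_M:=\{q\in\Lambda:w^q\in K\}.$$
By Proposition~\ref{forking}(c), the pair $(U_M,W_M)$ is admissible.
If $q\in\Lambda$ and $H_q(P)=\dlog h$ with $h\in K^\times$, then $w^q/h$ is a constant of $L^{\alg}$, and so $q\in W_M$ by Corollary~\ref{noconstants}.
It follows by Lemma~\ref{ko} that $w_1,\dots,w_r$ have transcendence degree exactly $r-\dim W_M$ over $K$.
Using Proposition~\ref{forking}(a) we get
\begin{equation}
\label{order}
\td(M/k)=N-2(n-\dim U_M)-(r-\dim W_M)=2\dim U_M+\dim W_M.
\end{equation}
Construct $M(U_M,W_M)$ using any choices of $A$ and $h_q$.
The tuple $R$ is rational over $M$.
For $q\in W_M$ we have $v_q\in K$ and $\dlog v_q\in M$, so that $v_q\in M$ by Proposition~\ref{forking}(b).
Hence $M(U_M,W_M)\subseteq M$.
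These are algebraically closed fields of the same finite transcendence degree, and so they are equal.
This proves surjectivity.

Finally, suppose $M=M(U,W)$.
By construction $U\subseteq U_M$ and $W\subseteq W_M$.
Comparing~(\ref{order}) with the order computed in the first paragraph shows that both containments are equalities.
So the map is injective and, by the previous paragraph, independent of the choices made.
\end{proof}

\begin{corollary}
\label{three}
\begin{itemize}
\item[(a)]
The factors of $\Sigma_\Lambda$ of order $3$ are in bijection with
$$\{[\ell]\in\PP^{n-1}(\QQ):\ell^2\in\Lambda\}.$$
\item[(b)]
If $\tp(a/k)$ has an extension of order $N-m$ then $\Sigma_\Lambda$ has a factor of order~$m$.
\end{itemize}
\end{corollary}

\begin{proof}
For an admissible pair, $2\dim U+\dim W=3$ holds if and only if $U=\QQ\ell$ is a line and $W=\QQ\ell^2\subseteq\Lambda$.
This gives~(a).
For~(b), after applying an automorphism over $k$ we may take the extension to be $\tp(a/M)$, and we may assume that $M$ is algebraically closed.
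Then $m=2d+j$ as in Proposition~\ref{forking}(d).
If $W$ is any $j$-dimensional subspace of $\Lambda\cap\sym^2U_M$, the factor $M(U_M,W)$ has order $m$.
\end{proof}

\bigskip
\section{Some examples}
\label{section-examples}

\subsection{The equation of a Klein form}
When $n=1$ and $\Lambda=\QQ$, the system $\Sigma_\Lambda$ is~(\ref{picard}) together with
$$\delta w=(z^2-x)w.$$
Call this third order system $\Theta$.
By~(\ref{descended}), every factor of order $3$ of every $\Sigma_\Lambda$ is the algebraic closure of the field generated over $k$ by a generic solution of $\Theta$.
So in the order $3$ case of Theorem~\ref{A} the equation satisfied by the factor is known in advance.
What cannot be decided is whether it has a generic solution in $k\langle a\rangle^{\alg}$.

\subsection{Sums of two squares}
Fix a positive integer $c$, take $n=3$, and let $\Lambda$ be defined by $q_{11}+q_{22}=cq_{33}$.
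Then $\Sigma_\Lambda$ has order $11$.
It consists of three copies of~(\ref{picard}) and five further equations, which prescribe the logarithmic derivatives of $w_1,\dots,w_5$ to be
$$H(P_1,P_2),\quad H(P_1,P_3),\quad H(P_2,P_3),\quad H(P_1)-H(P_2),\quad cH(P_1)+H(P_3).$$
The factors of order $3$ correspond to the rational points of the conic $\ell_1^2+\ell_2^2=c\ell_3^2$.
There are infinitely many of them if $c$ is a sum of two squares, and there are none otherwise.
Thus two generic solutions can generate a field of transcendence degree $19$ over $k$ when $c=2$, but not when $c=3$.

\bigskip
\section{Undecidability}
\label{section-undecidable}

\subsection{Systems over $k$}
Given a quadratic form $f\in\QQ[X_1,\dots,X_n]$, let $\widetilde f$ be the unique linear form on $\sym_n(\QQ)$ such that $\widetilde f(\ell^2)=f(\ell)$ for all $\ell$.

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $V$ is defined by forms of a single degree.
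Its image under the Veronese embedding of that degree is defined by quadrics and linear forms, and we can replace the linear forms by their squares.
So we can compute quadratic forms $f_1,\dots,f_s$ over $\QQ$ whose common zeros in $\PP^{n-1}(\QQ)$ are in bijection with $V(\QQ)$.
Let
$$\Lambda_V:=\ker\widetilde f_1\cap\dots\cap\ker\widetilde f_s.$$
Then $\ell^2\in\Lambda_V$ if and only if $f_1(\ell)=\dots=f_s(\ell)=0$.
The system $\Sigma_{\Lambda_V}$ can be computed by linear algebra over $\ZZ$, and it has the required properties by Corollaries~\ref{noconstants} and~\ref{three}.
\end{proof}

The main theorem of~\cite{h10q} is that no algorithm decides whether a polynomial with integer coefficients, in any number of variables, has a rational zero.
Poonen proved in~\cite{poonen} that an algorithm deciding the existence of rational points on smooth projective geometrically integral varieties over $\QQ$ would yield one for all varieties over $\QQ$.
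Together these give:

\begin{fact}
\label{projective}
No algorithm decides whether a given projective variety over $\QQ$ has a rational point.
\end{fact}

\begin{theorem}
\label{odd}
Fix $d\geq1$.
It is undecidable whether $\Sigma_\Lambda$ has a factor of order $2d+1$.
\end{theorem}

\begin{proof}
Given $V$, let $\Lambda\subseteq\sym_{dn}(\QQ)$ consist of the block diagonal matrices with $d$ equal blocks $q\in\Lambda_V$.
Such a matrix has rank $d\cdot\operatorname{rank}q$.
We show that $\Sigma_\Lambda$ has a factor of order $2d+1$ if and only if $V(\QQ)\neq\emptyset$; the theorem then follows from Fact~\ref{projective}.

If $M(U,W)$ has order $2d+1$ then $\dim U\leq d$ and $W\neq0$.
A nonzero element of $W$ has rank at most $d$, so its block $q$ has rank $1$.
A rational symmetric matrix of rank $1$ is a rational multiple of $\ell^2$ for some nonzero rational $\ell$.
Hence $V(\QQ)\neq\emptyset$.

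Conversely, a rational point of $V$ gives an element of $\Lambda$ of rank $d$.
Let $U$ be its row space and $W$ the line that it spans.
Then $(U,W)$ is admissible and $M(U,W)$ has order $2d+1$.
\end{proof}

\begin{remark}
The input can be taken to be a single equation $F(b,\delta b,\dots,\delta^Nb)=0$, with $F$ irreducible over $k$.
Indeed, as $k$ has nonconstant elements, the differential primitive element theorem gives $b\in L$ such that $b,\delta b,\dots,\delta^{N-1}b$ are algebraically independent over $k$.
One can find such a $b$ by searching, and then find $F$ by elimination.
Since $k\langle b\rangle^{\alg}=L^{\alg}$, the factors do not change.
\end{remark}

\subsection{Autonomous systems}
Regarding $g_2$ and $g_3$ as unknowns, the equations~(\ref{base}) together with $\Sigma_\Lambda$ form an autonomous system $\Sigma^+_\Lambda$ of order $N+1$ with coefficients in $\QQ$.
It has no first integrals, by Corollary~\ref{noconstants}.
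Its factors are all the algebraically closed differential subfields of $L^{\alg}$.

\begin{lemma}
\label{containsk}
Every factor of $\Sigma^+_\Lambda$ other than $\QQ^{\alg}$ contains $k$.
\end{lemma}

\begin{proof}
Suppose $M$ is a factor of order $m>0$ and $g_2\notin M$.
Then $(Mk)^{\alg}$ is a factor of $\Sigma_\Lambda$ of order $m$.
By Theorem~\ref{classification} there is a nontorsion point $R\in E^\sharp$ that is algebraic over $Mk$.

Choose automorphisms $\sigma_1,\dots,\sigma_m$ of $\U$ over $M$ such that $\sigma_1g_2,\dots,\sigma_mg_2$ are algebraically independent over $M$.
Let $K$ be the algebraic closure of the compositum of the fields $\sigma_ik$.
Then $M$ is independent from $K$ over $\sigma_ik$, so $\sigma_iR$ is a generic point of $(\sigma_iE)^\sharp$ over $K$.
The curves $\sigma_iE$ have algebraically independent $j$-invariants, and so are pairwise nonisogenous.
By Fact~\ref{manin}(c), the points $\sigma_1R,\dots,\sigma_mR$ are independent over $K$, and so they generate a differential field of transcendence degree $2m$ over $K$.
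But they are all algebraic over $MK$, which has transcendence degree $m$ over $K$.
This is a contradiction.
\end{proof}

\begin{theorem}
\label{even}
Fix $d\geq1$.
It is undecidable whether $\Sigma^+_\Lambda$ has a factor of order $2d+2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{containsk}, these are exactly the factors of $\Sigma_\Lambda$ of order $2d+1$.
Now apply Theorem~\ref{odd}.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\bigskip
\section{Rational changes of variables}
\label{section-rational}

\noindent
In this section we prove Theorem~\ref{C}, making no use of Fact~\ref{projective}.
The condition $\ell^2\in\Lambda$ is homogeneous, and so it cannot distinguish integers from rationals.
To fix a scale we mark one of the points by adjoining a square root of its $x$-co-ordinate.

Let
$$\theta_1:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\theta_2:=\begin{pmatrix}0&1\\1&-2\end{pmatrix}.$$
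The system $\Xi$ consists of two copies of~(\ref{picard}), for a pair of points $R=(R_1,R_2)$, together with
$$\delta v_1=4H_{\theta_1}(R)\,v_1,\qquad\delta v_2=4H_{\theta_2}(R)\,v_2,\qquad \rho^2=x(R_2).$$
Since $g_3\neq0$, the function $x$ on $E$ has divisor $(Z)+(-Z)-2(O)$ for some $Z\neq-Z$.
In particular it is not a square, and the underlying variety of $\Xi$ is irreducible of dimension $6$.
By Corollary~\ref{generic}, a solution is generic if and only if $R$ is free and $v_1v_2\neq0$.

Suppose $n\geq2$, and let $f_1,\dots,f_s\in\ZZ[X_1,\dots,X_{n-1}]$ be quadratic forms.
We view them as forms in $X_1,\dots,X_n$, and set
$$\Lambda:=\{q\in\sym_n(\QQ):\ \widetilde f_1(q)=\dots=\widetilde f_s(q)=0,\ \ 2q_{1n}+q_{nn}=0\}.$$
With $P$ and $L$ as in Section~\ref{section-factors}, let
$$L':=L(\xi),\qquad\text{where }\xi^2=x(P_n).$$
This is the field generated by a generic solution of the system obtained from $\Sigma_\Lambda$ by adding the last equation.
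That system has order at most $2n+\binom{n+1}{2}$, and it has no first integrals by Corollary~\ref{noconstants}.

\begin{theorem}
\label{embedding}
The field $L'$ contains a generic solution of $\Xi$ if and only if $f_1,\dots,f_s$ have a common zero in $\ZZ^{n-1}$ with $X_1=1$.
\end{theorem}

\begin{proof}
Let $\varepsilon:=(0,\dots,0,1)\in\ZZ^n$.
For $\ell\in\ZZ^n$, let $A_\ell$ be the matrix with rows $\ell$ and~$\varepsilon$.
Then
$$A_\ell^\T\theta_1A_\ell=\ell^2,\qquad A_\ell^\T\theta_2A_\ell=\ell^\T\varepsilon+\varepsilon^\T\ell-2\varepsilon^2.$$
The first matrix lies in $\Lambda$ if and only if all $f_i(\ell)$ vanish and $\ell_n(2\ell_1+\ell_n)=0$.
The second lies in $\Lambda$ if and only if $\ell_1+\ell_n=1$.
So both lie in $\Lambda$ if and only if
\begin{equation}
\label{integral}
f_1(\ell)=\dots=f_s(\ell)=0,\qquad\ell_1=\pm1,\qquad\ell_n=1-\ell_1.
\end{equation}

Suppose that the $f_i$ have a common integer zero with $X_1=1$.
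Appending a $0$ gives $\ell\in\ZZ^n$ satisfying~(\ref{integral}).
The pair $R:=A_\ell P$ is free.
Each $A_\ell^\T\theta_jA_\ell$ is an integer combination of $q_1,\dots,q_r$.
So by Lemma~\ref{change}(a) there is $v_j\in L^\times$, the product of a Laurent monomial in $w_1,\dots,w_r$ and an element of $k\langle P\rangle^\times$, with $\dlog v_j=4H_{\theta_j}(R)$.
Together with $\rho:=\xi$ this gives a generic solution of $\Xi$ in $L'$.

Conversely, suppose $(R,v_1,v_2,\rho)$ gives a generic solution of $\Xi$ in $L'$.
Let $k(P)$ be the field generated by the $x$ and $y$ co-ordinates of $P$, that is, the function field of~$E^n$.
Then $L'$ is a purely transcendental extension of $k(P,\xi)$, generated by the $z(P_i)$ and the $w_j$.
Hence $k(P,\xi)$ is relatively algebraically closed in $L'$.

\begin{claim}
\label{linear}
For $j=1,2$ we have $R_j=\alpha_jP+T_j$, where $\alpha_j\in\ZZ^n$ and $T_j$ is torsion.
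\end{claim}

\begin{proof}[Proof of Claim~\ref{linear}]
The field $k\langle R_j\rangle^{\alg}$ is a factor of $\Sigma_\Lambda$ of order $2$.
By Theorem~\ref{classification} it is of the form $M(U,0)$, and so it is contained in $k\langle P\rangle^{\alg}$.
By Fact~\ref{manin}, $\nu R_j$ is an integer combination of $P_1,\dots,P_n$ for some $\nu>0$.
So $R_j$ is algebraic over $k(P)$, and is therefore rational over $k(P,\xi)$.

Now $k(P,\xi)$ is the function field of $E^{n-1}\times Y$, where $Y$ is the smooth projective double cover of $E$ given by $\xi^2=x$.
We can thus view $R_j$ as a morphism $E^{n-1}\times Y\to E$.
Let $\tau$ be the covering involution.
The morphism $R_j\circ\tau-R_j$ is killed by $\nu$, and so it is constant.
It vanishes at the fixed points of $\tau$, which exist because $Y\to E$ is ramified over $\pm Z$.
Hence $R_j$ is $\tau$-invariant, and descends to a morphism $E^n\to E$.
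As $\operatorname{End}(E)=\ZZ$, we get $R_j=\alpha_jP+T_j$ with $\alpha_j\in\ZZ^n$ and $T_j\in E(k)$.
Finally $T_j\in E^\sharp$, so it is torsion by Fact~\ref{manin}(a).
\end{proof}

Note that $\alpha_1$ and $\alpha_2$ are linearly independent, since $R$ is free.

\begin{claim}
\label{marked}
$\alpha_2=\pm\varepsilon$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{marked}]
As $\rho^2=x(R_2)\in k(P)$, we have $\rho\in k(P,\xi)$.
So either $x(R_2)$ or $x(R_2)/x(P_n)$ is a square in $k(P)$.
The morphism $R_2:E^n\to E$ is smooth and surjective.
Hence the prime divisors along which $x(R_2)$ has odd order are exactly the components of the nonempty set $R_2^{-1}\{Z,-Z\}$.
In particular $x(R_2)$ is not a square.
So $x(R_2)/x(P_n)$ is a square, and
$$R_2^{-1}\{Z,-Z\}=E^{n-1}\times\{Z,-Z\}.$$
The right-hand side is invariant under translation by $E^{n-1}\times\{O\}$, which forces $\alpha_2=c\varepsilon$ for some nonzero integer $c$.
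The left-hand side then has $2c^2$ components, and so $c=\pm1$.
\end{proof}

Write $\alpha_2=c\varepsilon$, and let $\ell:=c\alpha_1$.
Then $R=cA_\ell P$ modulo torsion.
By Lemma~\ref{change}(b), for $j=1,2$, we can multiply $v_j$ by an element of $k\langle P\rangle^{\alg}$ to obtain an element of $L^{\alg}$ whose logarithmic derivative is $H_q(P)$, where $q:=4A_\ell^\T\theta_jA_\ell$.
If $q$ were not in $\Lambda$, Corollary~\ref{generic} applied to $q_1,\dots,q_r,q$ would give $\td(L/k)>2n+r$.
So both matrices $A_\ell^\T\theta_jA_\ell$ lie in $\Lambda$, and $\ell$ satisfies~(\ref{integral}).
One of $\pm(\ell_1,\dots,\ell_{n-1})$ is then a common integer zero of the $f_i$ with $X_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{matiyasevich}, there is a polynomial $F(T,Y_1,\dots,Y_m)$ over $\ZZ$ such that the set of $b\in\mathbb N$ for which $F(b,Y)=0$ has an integer solution is not computable.
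By introducing new unknowns for monomials, we can rewrite $F(b,Y)=0$ as a system of equations of degree at most $2$ in unknowns $X_2,\dots,X_{n-1}$, where $n$ does not depend on $b$.
Homogenising with $X_1$ gives quadratic forms $f_1,\dots,f_s$, computable from $b$, that have a common integer zero with $X_1=1$ if and only if $F(b,Y)=0$ is solvable in integers.
Now apply Theorem~\ref{embedding}, and take $N_0:=2n+\binom{n+1}{2}$.
\end{proof}

\end{document}
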